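\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cac}{C_{\mathrm{ac}}}

\title[Absolute Ces\`aro boundedness at the type exponent]{Absolute Ces\`aro boundedness at the type exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a UMD space of type $s\in(1,2]$ every absolutely Ces\`aro bounded operator is $(s+\eps)$-absolutely Ces\`aro bounded for some $\eps>0$. Earlier results gave the exponents below $s$, with a logarithmic loss at $s$. In particular, on $L^p$, $1<p<\infty$, absolute Ces\`aro boundedness is equivalent to $\min\{p,2\}$-absolute Ces\`aro boundedness. This answers both parts of a question of Cuny. We also show that type alone is not enough: for every $s\in(1,2]$, there is a positive weighted shift on a uniformly convex Banach lattice of type $s$ which is absolutely Ces\`aro bounded but not $s$-absolutely Ces\`aro bounded.
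\end{abstract}

\maketitle

\section{Introduction}

Given $1\le p<\infty$, an operator $T$ on a Banach space $X$ is \emph{$p$-absolutely Ces\`aro bounded} ($p$-ACB) when
\[
C_{p,\mathrm{ac}}:=\sup_{\|x\|\le1}\ \sup_{N\ge1}\ \frac1N\sum_{n=0}^{N-1}\|T^nx\|^p<\infty .
\]
For $p=1$ we write ACB and $\Cac$. The condition becomes stronger as $p$ increases, and we ask how far the geometry of $X$ allows the exponent to be raised.

The ACB condition is due to Luo and Hou \cite{LH}. Its consequences for the growth of powers were studied in \cite{BBMP,CCEL}. Cohen, Cuny, Eisner and Lin proved that ACB implies $2$-ACB on Hilbert spaces \cite[Theorem~4.4]{CCEL}. Cuny \cite[end of Section~2]{Cuny} then asked whether an ACB operator on $L^p$ must be $p$-ACB when $p<2$, and $2$-ACB when $p>2$. Abbar, Arnold and Coine \cite[Theorem~2.1]{AAC} proved that positive ACB operators on $L^p$ are $p$-ACB, and Arnold \cite[Theorem~6.2]{Arn} extended this to individually eventually positive operators.

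Without positivity, the strongest results we know of are those of \cite[Section~4]{Arn}. If $X$ has type $s\in(1,2]$, the orbits of an ACB operator satisfy an estimate of weak type $s$. The operator is therefore $q$-ACB for all $q<s$, and
\begin{equation}\label{eq:log}
\frac1N\sum_{n=0}^{N-1}\|T^nx\|^s\le C\log(N+1)\|x\|^s .
\end{equation}
Whether the logarithm can be removed on $L^p$ is \cite[Question~8.1]{Arn}.

Our main result, Theorem~\ref{thm:UMD}, removes it on every UMD space. If $X$ is UMD and has type $s\in(1,2]$, then
\[
T\text{ is ACB}\quad\Longrightarrow\quad T\text{ is }(s+\eps)\text{-ACB for some }\eps>0 .
\]
This settles Cuny's question for all $1<p<\infty$, and $\eps$ cannot be chosen independently of $T$. The proof studies the nested intervals of times on which an orbit is large. If the weak type estimate were sharp at all heights, cotype would force the lengths of these intervals to spread over many scales. From this we build two random sums of orbit vectors, one large and one small, which the UMD property forces to be comparable. The comparison is an instance of the tangent sequence inequality of McConnell and Hitczenko \cite{McC,MS}.

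It is natural to expect the same conclusion on every space of type $s$. We disprove this in Theorem~\ref{thm:example}: the exponent $s$ can fail for a positive weighted shift on a uniformly convex lattice of type $s$. The closest earlier example is due to Li and Li \cite[Theorem~1.4]{LL}. Their shift has weak type $s$ and is not $s$-ACB, but it acts on a $c_0$-sum, which has trivial type. Our space is built from iterated $\ell^s(\ell^r)$-sums, like Qiu's superreflexive lattices without the UMD property \cite{Qiu}.

Section~\ref{sec:prel} recalls known facts and Section~\ref{sec:orbit} proves three lemmas on orbits. The two theorems are proved in Sections~\ref{sec:UMD} and~\ref{sec:example}. We end with two quantitative questions.

\subsection*{Notation and conventions}
Spaces are real or complex, and operators are bounded. Intervals are intervals of integers, $|I|$ is the cardinality of $I$, and $\N_0=\{0,1,\dots\}$. The $\eps_l$ are independent Rademacher variables, independent of all other random variables. For a random vector $Y$ we put $\|Y\|_q=(\E\|Y\|^q)^{1/q}$. It will be convenient to set $T^\infty x=0$.

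\section{Preliminaries}\label{sec:prel}

For the standard facts below see \cite[Chapter~4]{HNVW1} and \cite[Chapters~6 and~7]{HNVW2}.

\subsection{Rademacher estimates}
By the contraction principle, if $0\le b_l\le c_l$ and $q\ge1$, then
\[
\Big\|\sum_l\eps_lb_lx_l\Big\|_q\le\Big\|\sum_l\eps_lc_lx_l\Big\|_q .
\]
In particular $\max_l\|x_l\|\le\E\|\sum_l\eps_lx_l\|$. By the Kahane--Khintchine inequalities, all moments of a Rademacher sum are comparable.

\subsection{Type, cotype and the UMD property}
The space $X$ has \emph{type $s$}, with constant $\tau$, if $\|\sum_l\eps_lx_l\|_s\le\tau(\sum_l\|x_l\|^s)^{1/s}$ for all finite families. It has \emph{cotype $r$} if $(\sum_l\|x_l\|^r)^{1/r}\le C\|\sum_l\eps_lx_l\|_r$. A space of type $s>1$ has some cotype $r<\infty$. In that case, for pairwise disjoint sets of indices $F_1,\dots,F_U$,
\begin{equation}\label{eq:cotype}
\sum_{u=1}^U\E\Big\|\sum_{l\in F_u}\eps_lx_l\Big\|\le C_XU^{1-1/r}\,\E\Big\|\sum_l\eps_lx_l\Big\| .
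\end{equation}
This follows from cotype applied to the $U$ block sums, together with the Kahane--Khintchine and H\"older inequalities; compare \cite[Lemma~5.1]{Arn}.

The space $X$ is \emph{UMD} if, for every $1<q<\infty$, changing the signs of the terms of a finite $X$-valued martingale difference sequence multiplies the $L^q$-norm of its sum by at most a constant $\beta_q$. For $1<p<\infty$, every $L^p$-space is UMD and has type $\min\{p,2\}$.

Our starting point is the following result \cite[Theorem~4.1 and Corollary~4.2]{Arn}.

\begin{prop}[Arnold]\label{prop:weak}
Let $T$ be ACB on a space $X$ of type $s\in(1,2]$. There is $C>0$ such that
\[
\#\{0\le n<N:\|T^nx\|>\lambda\}\le CN\lambda^{-s}\|x\|^s\qquad(x\in X,\ N\ge1,\ \lambda>0).
\]
Consequently $T$ is $q$-ACB for $1\le q<s$.
\end{prop}

\section{Three orbit estimates}\label{sec:orbit}

Put $b=\max\{1,\|T\|\}$. The first lemma shows that, if the exponent $s$ cannot be exceeded, then the weak type estimate is sharp at every height. It uses the decomposition into maximal intervals from \cite[Theorem~3.1]{Arn} and, up to indexing, the tail function of \cite{LL}.

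\begin{lemma}\label{lem:extremal}
Let $s\ge1$ and suppose that $T$ is not $q$-ACB for any $q>s$. For every $\Lambda>1$ there are a unit vector $x$ and $N\ge1$ such that
\[
\#\{0\le n<N:\|T^nx\|>\Lambda\}\ge\tfrac12N(b\Lambda)^{-s}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\lambda)$ be the supremum of $N^{-1}\#\{0\le n<N:\|T^nx\|>\lambda\}$ over $\|x\|=1$ and $N\ge1$. Let $\lambda,\mu\ge1$ and $\|x\|=1$. A maximal interval $I$ of $\{0\le n<N:\|T^nx\|>\lambda\}$ starts at some $n_0\ge1$, so $\|T^{n_0}x\|\le b\lambda$. Hence at most $\Phi(\mu)|I|$ of its elements satisfy $\|T^nx\|>b\lambda\mu$. Summing over $I$ gives
\[
\Phi(b\lambda\mu)\le\Phi(\lambda)\Phi(\mu).
\]
Suppose that $\Phi(\Lambda)<(b\Lambda)^{-s}$. Then $\Phi(\Lambda)\le(b\Lambda)^{-p}$ for some $p>s$, and iteration gives $\Phi((b\Lambda)^k)\le(b\Lambda)^{-kp}$ for all $k\ge1$. Thus $\Phi(\lambda)=O(\lambda^{-p})$, and $T$ is $q$-ACB for $s<q<p$. This contradicts the hypothesis.
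\end{proof}

The next two lemmas bound random sums from below and from above. They adapt the random selection argument of \cite[Theorem~4.1]{Arn} and the averaging argument of \cite[Theorem~2.3]{Cuny}.

\begin{lemma}\label{lem:lower}
Let $T$ be ACB, let $y_1,\dots,y_d$ be independent simple random vectors, and let $h\ge1$ and $\mu>0$. Suppose that
\[
\sum_l\Pb(\|T^ty_l\|>\mu)\ge H(t)\quad\text{with }H(t)\in[0,1]\qquad(0\le t<h).
\]
Then
\[
\E\Big\|\sum_l\eps_ly_l\Big\|\ge\frac{\mu}{2\Cac}\cdot\frac1h\sum_{t=0}^{h-1}H(t).
\]
\end{lemma}

\begin{proof}
By the contraction principle and independence,
\[
\E\Big\|T^t\sum_l\eps_ly_l\Big\|\ge\E\max_l\|T^ty_l\|\ge\mu(1-e^{-H(t)})\ge\frac\mu2H(t).
\]
Average over $t$ and use the ACB inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $X$ have type $s$ with constant $\tau$, and let $T$ be $q$-ACB with $1\le q\le s$. Let $x\in X$, $h\ge1$ and $\delta,\mu>0$. For $1\le l\le d$, let $c_l>0$, and let $B_l,G_l$ be subsets of a finite interval $I_l\subset\N_0$ such that
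\[
c_l\|T^nx\|\le\mu\quad(n\in G_l),\qquad
\#\{0\le t<h:n-t\in G_l\}\ge\delta h\quad(n\in B_l).
\]
Let $n_l\in B_l\cup\{\infty\}$ be independent random variables with $\Pb(n_l=n)\le1/|I_l|$ for $n\in B_l$. Then, with $C_1=\tau C_{q,\mathrm{ac}}^{1/q}$,
\[
\Big\|\sum_l\eps_lc_lT^{n_l}x\Big\|_q\le C_1\delta^{-1}\mu\,d^{1/s}.
\]
\end{lemma}

\begin{proof}
We can realise $n_l$ by drawing $m_l$ uniformly in $I_l$ and then either keeping it or replacing it by $\infty$, with suitable probabilities. Since $\one_{B_l}\le(\delta h)^{-1}\sum_{t<h}\one_{G_l+t}$, the contraction principle bounds the left-hand side by
\[
\frac1{\delta h}\sum_{t=0}^{h-1}\Big\|\sum_l\eps_lc_l\one_{G_l+t}(m_l)T^{m_l}x\Big\|_q .
\]
Rotating $I_l$ cyclically by $t$ preserves the law of $m_l$. So the $t$-th norm equals
\[
\Big\|\sum_l\eps_lc_l\one_{G_l\cap(I_l-t)}(m_l)T^{m_l+t}x\Big\|_q\le\|T^tZ\|_q,
\qquad Z=\sum_l\eps_lc_l\one_{G_l}(m_l)T^{m_l}x .
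\]
Finally, $h^{-1}\sum_{t<h}\|T^tZ\|_q\le C_{q,\mathrm{ac}}^{1/q}\|Z\|_q$ by H\"older's inequality, and $\|Z\|_q\le\|Z\|_s\le\tau\mu d^{1/s}$.
\end{proof}

\section{Self-improvement beyond the type exponent on UMD spaces}\label{sec:UMD}

\begin{thm}\label{thm:UMD}
Let $X$ be a UMD space of type $s\in(1,2]$, and let $T$ be absolutely Ces\`aro bounded on $X$. Then $T$ is $(s+\eps)$-absolutely Ces\`aro bounded for some $\eps>0$. In particular, $T$ is $s$-absolutely Ces\`aro bounded.
\end{thm}

\begin{proof}
Suppose not. Fix $q\in(1,s)$. By Proposition~\ref{prop:weak}, $T$ is $q$-ACB, so Lemma~\ref{lem:upper} is available. Put $\eta=1/100$. We shall choose parameters $R,m,W,\Delta$ in this order, and a last parameter $L$ will tend to infinity.

\medskip
\noindent\emph{Step 1: the level intervals.}
Let $R\ge2$ and $L\ge1$. Take $x$ and $N$ from Lemma~\ref{lem:extremal} with $\Lambda=R^{2L}$. For $0\le j\le2L$ set
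\[
O_j=\{0\le n<N:\|T^nx\|>R^j\},\qquad A=O_{2L},\qquad \alpha_j=R^{s(2L-j)}.
\]
A \emph{$j$-interval} is a maximal interval of $O_j$. Its first element $n$ satisfies $\|T^nx\|\le bR^j$. By Proposition~\ref{prop:weak} and the choice of $x$, there is $C_0\ge1$, independent of $R$ and $L$, such that
\begin{equation}\label{eq:levels}
|O_j|\le C_0\alpha_j|A|,\qquad |I\cap O_i|\le C_0R^{-s(i-j)}|I|
\end{equation}
whenever $j\le i\le2L$ and $I$ is an initial segment of a $j$-interval. We now fix $R$ so large that $C_0R^{1-s}\le1$ and $11C_0^2/R\le\eta$.

For $z\in A$, let $J_j(z)$ be the $j$-interval containing $z$, and put
\[
\ell_j(z)=|J_j(z)|,\qquad \kappa_j(z)=\frac{\ell_j(z)}{\alpha_j|A\cap J_j(z)|}.
\]
If $z$ is uniformly distributed in $A$, then \eqref{eq:levels} gives
\begin{equation}\label{eq:kappa}
\ell_{j+1}(z)\le\ell_j(z)/R,\qquad \kappa_j(z)\ge1/C_0,\qquad \E\kappa_j(z)\le C_0 .
\end{equation}
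Call $z$ \emph{regular at level $j<2L$} if the following hold:
\begin{enumerate}
\item[(a)] $\kappa_j(z)\le R$;
\item[(b)] $\min J_{j+1}(z)-\min J_j(z)\ge\ell_j(z)/R$;
\item[(c)] $|I\cap O_{j+1}|\le|I|/4$ for every finite interval $I\subset\Z$ containing $J_j(z)$.
\end{enumerate}
These conditions depend on $z$ only through $J_{j+1}(z)$.

Condition (a) fails with probability at most $C_0/R$. If (b) fails, then $z$ is among the first $2\ell_j(z)/R$ elements of $J_j(z)$. By \eqref{eq:levels}, this has probability at most $2C_0^2/R$. If (c) fails, then $J_j(z)$ lies in the union $V$ of the intervals in which $O_{j+1}$ has density greater than $1/4$. Some subfamily of these intervals covers $V$ with multiplicity at most two, so $|V|\le8|O_{j+1}|$. The $j$-intervals inside $V$ therefore contain at most $C_0|V|/\alpha_j\le8C_0^2R^{-s}|A|$ points of $A$. Altogether,
\begin{equation}\label{eq:regular}
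\Pb(z\text{ is not regular at level }j)\le\eta .
\end{equation}

Regularity will be used as follows. Suppose that $z$ is regular at levels $j<i$, and that $\ell_i(z)\le h\le\ell_j(z)/R$. Then
\begin{equation}\label{eq:geometry}
\#\{0\le t<h:n-t\in J_j(z)\setminus O_{i+1}\}\ge h/2\qquad(n\in J_i(z)).
\end{equation}
Indeed, $(n-h,n]\subset J_j(z)$ by (b) at level $j$. The interval $(n-h,n]\cup J_i(z)$ has at most $2h$ elements, so by (c) at level $i$ it contains at most $h/2$ elements of $O_{i+1}$.

\medskip
\noindent\emph{Step 2: the lengths separate.}
From now on, $j$ is uniform in $\{1,\dots,L\}$ and independent of $z$. All the levels that we use exceed $j$ by amounts independent of $L$, so they are less than $2L$ when $L$ is large. Given $j$ and $z$, let $z'$ be uniform in $A\cap J_j(z)$. We restrict $L$ to a subsequence along which the limits
\begin{align*}
\pi(m,m')&=\lim_L\Pb\big(\ell_{j+m}(z')\le\ell_{j+m'}(z)\big),\\
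\omega(m,m')&=\lim_L\Pb\big(\ell_{j+m'}(z')\le\ell_{j+m'}(z)<\ell_{j+m}(z')\big)
\end{align*}
exist for all $2\le m\le m'$. These limits do not change if $j$ is replaced throughout by $j+a$, for a fixed $a\ge0$. Note that $\pi(m,m')$ is non-increasing in $m'$. Since $z$ and $z'$ are exchangeable, we also have $\pi(m,m')\ge\frac12-\omega(m,m')$. We claim that, for some $m\ge2$,
\begin{equation}\label{eq:separation}
\omega(m,m')\le4\eta\qquad\text{for all }m'\ge m .
\end{equation}

Fix $j$ and $z$, and write $J=J_j(z)$. Take $d=\lfloor|J|/|A\cap J|\rfloor$ independent uniform points $n_l$ of $J$, and define
\[
\Psi_J(B)=\E\Big\|\sum_{l=1}^d\eps_l\one_B(n_l)T^{n_l}x\Big\|\qquad(B\subset J).
\]
Let $J^*=\{n\in J:n-\min J\ge|J|/R\}$. For $n\in J^*$, at least half of $[\min J,n]$ lies outside $O_{j+1}$, by \eqref{eq:levels}. So Lemma~\ref{lem:upper} applies with $c_l=1$, $B_l=J^*$, $G_l=J\setminus O_{j+1}$, $h=|J|$ and $\delta=1/(2R)$. It gives
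\begin{equation}\label{eq:Psi-upper}
\Psi_J(J^*)\le2C_1R^{j+2}d^{1/s}\le2C_1R^2\kappa_j(z)^{1/s}\Lambda .
\end{equation}
Next put $B_{m,m'}=(J^*\cap O_{j+m-1})\setminus O_{j+m'+1}$. Lemma~\ref{lem:lower} applies to $\Psi_J(B_{m,m'})$ with
\[
\mu=\Lambda,\qquad h=\ell_{j+m'}(z),\qquad
H(t)=\frac{\#\{z'\in A\cap J:z'-t\in B_{m,m'}\}}{2|A\cap J|}.
\]
Suppose that the event defining $\omega(m,m')$ occurs, and that $z'$ is regular at levels $j$, $j+m-1$ and $j+m'$. Then $J_{j+m-1}(z')\subset J^*$ and $\ell_{j+m'}(z')\le h\le\ell_{j+m-1}(z')/R$. By \eqref{eq:geometry}, $z'-t\in B_{m,m'}$ for at least half of the $t\in[0,h)$. Averaging over $j$ and $z$, we obtain
\begin{equation}\label{eq:Psi-lower}
\E\Psi_J(B_{m,m'})\ge\frac{\Lambda}{8\Cac}\big(\omega(m,m')-3\eta-o(1)\big).
\end{equation}

If the claim were false, then for every $U$ there would be pairs $(m_u,m'_u)$, $1\le u\le U$, with $\omega(m_u,m_u')>4\eta$ and $m_{u+1}\ge m'_u+2$. The sets $B_{m_u,m'_u}$ are disjoint subsets of $J^*$. Apply \eqref{eq:cotype} conditionally on the $n_l$, and then use \eqref{eq:Psi-upper}, \eqref{eq:Psi-lower} and \eqref{eq:kappa}. This yields
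\[
\frac{\eta U}{8\Cac}\le2C_XC_0C_1R^2\,U^{1-1/r},
\]
which is impossible for large $U$. The claim follows, and we fix $m$ as in \eqref{eq:separation}.

\medskip
\noindent\emph{Step 3: two comparable random sums.}
For an integer $W\ge1$, put
\[
e_w=w(m+1),\qquad E=e_{W+1},\qquad d=\lfloor R^{sE}/W\rfloor .
\]
Thus $\frac12R^{sE}\le dW\le R^{sE}$. Let $\Delta\ge E$ be an integer.

Consider a level $k$ and points $y,y'\in A$ of the same $k$-interval $J$. Set $\theta_k(y,y')=1$ if $y$ is regular at levels $k$ and $k+m$ and $\ell_{k+m}(y)\le\ell_{k+\Delta}(y')$. Otherwise set $\theta_k(y,y')=0$. Define a measure on $\N_0$ by
\[
\nu_{k,y}=\frac1{R\alpha_k}\sum_{w=1}^W
\frac{\one_{\{\kappa_{k+e_w}(y)\le R\}}}{|A\cap J_{k+e_w}(y)|}\,
\one_{J_{k+e_w}(y)\setminus O_{k+e_{w+1}}}.
\]
Its total mass is at most $\sum_wR^{-se_w}\le1$. Each $n$ lies in at most one of the sets $O_{k+e_w}\setminus O_{k+e_{w+1}}$, and then in a single $(k+e_w)$-interval. Hence
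\begin{equation}\label{eq:average}
\frac1{|A\cap J|}\sum_{y\in A\cap J}\nu_{k,y}(n)\le\frac1{R\alpha_k|A\cap J|}.
\end{equation}
The right-hand side is at most $1/|J|$ if $\kappa_k\le R$ on $A\cap J$.

Choose $n_k(y,\cdot):[0,1]\to\N_0\cup\{\infty\}$ whose distribution on $\N_0$ is $\nu_{k,y}$, and which depends on $y$ only through $J_{k+\Delta}(y)$. Put
\[
F_k(y,y',u)=\theta_k(y,y')\,R^{-k}\,T^{n_k(y,u)}x .
\]
This vector has norm at most $R^E$. It depends on $y$ and $y'$ only through their $(k+\Delta)$-intervals.

Let $k_l=j+l\Delta$ for $0\le l\le d$. Given $j$ and $z$, choose independently points $z_l$ uniform in $A\cap J_{k_l}(z)$ and numbers $u_l$ uniform in $[0,1]$. Define
\[
Y_l=\eps_lF_{k_l}(z,z_l,u_l),\qquad Y'_l=\eps_lF_{k_l}(z_l,z,u_l)\qquad(0\le l<d),
\]
and let $Y=\sum_lY_l$ and $Y'=\sum_lY_l'$. We claim that
\begin{equation}\label{eq:tangent}
\|Y\|_q\le\beta_q\|Y'\|_q .
\end{equation}
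The argument is the usual one for tangent sequences; see \cite[Section~6]{MS}. Let $\mathcal G_l$ be generated by $j$, $J_{k_l}(z)$ and the triples $(J_{k_{a+1}}(z_a),u_a,\eps_a)$ with $a<l$. Given $\mathcal G_l$, the points $z$ and $z_l$ are independent and uniform in $A\cap J_{k_l}(z)$. Let $\mathcal G_{l+1/2}$ be generated by $\mathcal G_l$, $u_l$, $\eps_l$ and the unordered pair $\{J_{k_{l+1}}(z),J_{k_{l+1}}(z_l)\}$.

The variable $\frac12(Y_l+Y_l')$ is $\mathcal G_{l+1/2}$-measurable. It has mean zero given $\mathcal G_l$, because of the sign $\eps_l$. The variable $\frac12(Y_l-Y_l')$ is $\mathcal G_{l+1}$-measurable. It has mean zero given $\mathcal G_{l+1/2}$, by exchangeability. These $2d$ martingale differences add up to $Y$, and with alternating signs they add up to $Y'$. This proves \eqref{eq:tangent}.

In the remaining two steps we put $h=\ell_{k_d}(z)$. By \eqref{eq:kappa}, $h\le\ell_i(z)/R$ for every $i<k_d$.

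\medskip
\noindent\emph{Step 4: $Y'$ is small.}
Let $Y''$ be the sum of those $Y_l'$ for which $\ell_{k_l+m}(z_l)\le h$. A nonzero term is omitted only if
\[
\ell_{k_d}(z)<\ell_{k_l+m}(z_l)\le\ell_{k_l+\Delta}(z).
\]
The probability of this event tends to
\[
\pi(m,\Delta)-\pi(m,(d-l)\Delta)\le\sigma(\Delta):=\pi(m,\Delta)-\inf_{m'}\pi(m,m').
\]
Thus $\|Y'-Y''\|_q\le dR^E\sigma(\Delta)^{1/q}+o(1)$. Note that $\sigma(\Delta)\to0$ as $\Delta\to\infty$.

Given $j$ and $z$, we can write $Y''=\sum_l\eps_lR^{-k_l}T^{n_l}x$ with independent $n_l$, where $n_l=\infty$ if the term is omitted or if $\theta_{k_l}(z_l,z)=0$. Put $I_l=J_{k_l}(z)$. Since $\theta_{k_l}(z_l,z)=1$ forces $\kappa_{k_l}(z)\le R$, inequality \eqref{eq:average} gives $\Pb(n_l=n)\le1/|I_l|$ for $n\in\N_0$.

Every finite value of $n_l$ lies in $J_{k_l+m}(z_l)$, for some $z_l$ which is regular at levels $k_l$ and $k_l+m$ and satisfies $\ell_{k_l+m}(z_l)\le h$. By \eqref{eq:geometry}, Lemma~\ref{lem:upper} applies with $G_l=I_l\setminus O_{k_l+m+1}$, $\delta=1/2$ and $\mu=R^{m+1}$. Since $d^{1/s}\le R^EW^{-1/s}$, we conclude that
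\begin{equation}\label{eq:small}
\limsup_L\|Y'\|_q\le R^E\big(2C_1R^{m+1}W^{-1/s}+d\,\sigma(\Delta)^{1/q}\big).
\end{equation}

\medskip
\noindent\emph{Step 5: $Y$ is large.}
Condition on $j$, $z$ and all the $z_l$, and write $\Pb'$ for the conditional probability. For $0\le l<d$ and $1\le w\le W$, abbreviate $k=k_l$ and $i=k+e_w$. Choose $z'$ uniformly in $A\cap J_i(z)$, and then $n'$ uniformly in $J_{k+E}(z')$. By the bound $\kappa_{k+E}\ge1/C_0$, each value of $n'$ has probability at most $C_0/(\alpha_{k+E}|A\cap J_i(z)|)$. So the $w$-th summand of $\nu_{k,z}$ gives the set $O_{k+E}-t$ a mass of at least
\[
\frac{R^{-sE}}{RC_0}\,p_{l,w}(t),\qquad
p_{l,w}(t):=\one_{\{\kappa_i(z)\le R\}}\,\Pb'\big(n'-t\in J_i(z)\setminus O_{i+m+1}\big).
\]
If $n+t\in O_{k+E}$, then $\|T^tR^{-k}T^nx\|>R^E$. Therefore Lemma~\ref{lem:lower} applies to $Y$ with $\mu=R^E$ and
\[
H(t)=\frac{R^{-sE}}{RC_0}\sum_{l,w}\theta_{k_l}(z,z_l)\,p_{l,w}(t)\le1 .
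\]
Let $\mathcal E_{l,w}$ be the event that $\theta_k(z,z_l)=1$, that $z'$ is regular at levels $i$ and $i+m$, and that $\ell_{i+m}(z')\le h$. On this event $\kappa_i(z)=\kappa_i(z')\le R$, and \eqref{eq:geometry} applies to $n'\in J_{i+m}(z')$. Removing the conditioning, we get
\begin{equation}\label{eq:large}
\E\|Y\|\ge\frac{R^E}{2\Cac}\cdot\frac{R^{-sE}}{RC_0}\sum_{l,w}\tfrac12\Pb(\mathcal E_{l,w}).
\end{equation}

It remains to estimate these probabilities. By exchangeability, \eqref{eq:regular} and \eqref{eq:separation},
\[
\Pb(\theta_k(z,z_l)=1)\ge\pi(m,\Delta)-2\eta-o(1)\ge\tfrac12-6\eta-o(1).
\]
As $i\ge k+m+1$, the value of $\theta_k(z,z_l)$ is determined by $j$, $z_l$ and $J_i(z)$. Given these data, $z$ and $z'$ are exchangeable. Hence
\[
\Pb\big(\theta_k(z,z_l)=1,\ \ell_{k_d}(z')\le\ell_{k_d}(z)\big)\ge\tfrac14-3\eta-o(1).
\]
The event $\ell_{k_d}(z')\le\ell_{k_d}(z)<\ell_{i+m}(z')$ has limiting probability $\omega(m,k_d-i)\le4\eta$. Discarding it, together with the two events on which $z'$ is not regular, leaves
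\[
\Pb(\mathcal E_{l,w})\ge\tfrac14-9\eta-o(1)\ge\tfrac18
\]
for large $L$.

We now combine \eqref{eq:large}, \eqref{eq:tangent} and \eqref{eq:small}, use $dW\ge\frac12R^{sE}$, and divide by $R^E$. This gives
\[
\frac1{64\,\Cac RC_0}\le\beta_q\big(2C_1R^{m+1}W^{-1/s}+d\,\sigma(\Delta)^{1/q}\big).
\]
Since $d$ does not depend on $\Delta$, letting $\Delta\to\infty$ and then $W\to\infty$ gives a contradiction.
\end{proof}

\begin{cor}\label{cor:Lp}
Let $1<p<\infty$. An operator on $L^p(\Omega)$ is absolutely Ces\`aro bounded if and only if it is $\min\{p,2\}$-absolutely Ces\`aro bounded. In that case it is $q$-absolutely Ces\`aro bounded for some $q>\min\{p,2\}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:UMD} with $s=\min\{p,2\}$. The converse is H\"older's inequality.
\end{proof}

\begin{remark}
No fixed exponent larger than $\min\{p,2\}$ works for all operators. For $p\le2$ this is shown by the weighted shifts of \cite[Example~3.2]{Arn}, and for $p>2$ by \cite[Proposition~2.8]{Cuny}. The same shifts, acting on $\ell^s$, show that $\eps$ in Theorem~\ref{thm:UMD} must depend on $T$.
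\end{remark}

\section{Failure of the endpoint on uniformly convex spaces}\label{sec:example}

\begin{thm}\label{thm:example}
Let $1<s\le2$ and $s<r<\infty$. There are a Banach sequence lattice $X$, which is $s$-convex and $r$-concave with constants one, and a positive weighted shift on $X$ which is absolutely Ces\`aro bounded but not $s$-absolutely Ces\`aro bounded.
\end{thm}

\begin{remark}
By \cite[Section~1.f]{LT}, such a lattice is uniformly convex and uniformly smooth, and has type $s$ and cotype $\max\{r,2\}$. Now let $1<s\le2\le r<\infty$. It follows that ACB implies $s$-ACB on all spaces of type $s$ and cotype $r$ only if $s=r=2$. In that case the space is isomorphic to a Hilbert space by Kwapie\'n's theorem, and the implication holds.
\end{remark}

We begin with a finite construction. Put $\rho=r/s>1$. In this section $C$ denotes constants depending only on $r$ and $s$. Fix integers $D\ge2$, $M\ge D$ and $\ell\ge1$.

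Let $\mathcal T$ be the tree of words of length $|u|\le D$ in the letters $1,\dots,M$, with root $\varnothing$. We write $u^-$ for the parent of $u$, and $v\preceq u$ if $v$ is a prefix of $u$. The lexicographic order, with prefixes first, is denoted by $<$. Using Dirichlet's theorem, choose successively primes $Q_u\equiv1\pmod{2M}$ with $Q_u\ge M\prod_{v<u}Q_v$. Set
\[
P=\ell\prod_{u\in\mathcal T}Q_u,\qquad \ell_u=P\Big/\prod_{v\preceq u}Q_v,\qquad \ell_{\varnothing^-}=P .
\]
Then $\ell_u\ge\ell$ and $\ell_{u^-}=Q_u\ell_u$. Moreover, $\ell_v\ge M\ell_u$ whenever $v<u$. An \emph{$a$-cell} is an interval $[ka,(k+1)a)$ with $k\in\Z$.

The \emph{digit} of $n\in\Z$ at $u$ is $x_u(n)=\lfloor n/\ell_u\rfloor\bmod Q_u$, viewed as an element of $\mathbb F_{Q_u}$. Choose $M$ of the $2M$ cosets of the subgroup of index $2M$ in $\mathbb F_{Q_u}^\times$, and call them $\Gamma_{u,1},\dots,\Gamma_{u,M}$. Define
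\[
J_\varnothing=\Z,\qquad J_{ui}=\{n\in J_u:x_u(n)\in\Gamma_{u,i}\}.
\]
Each $J_u$ is a $P$-periodic union of $\ell_{u^-}$-cells, and each $\ell_u$-cell meets at most one $J_{ui}$. We need three further facts.
\begin{enumerate}
\item[(i)] The density of $J_u$ lies between $\frac12(2M)^{-|u|}$ and $(2M)^{-|u|}$. Indeed, the digits along a branch are independent and uniform when $n$ is uniform modulo $P$, and all the primes exceed $2D$.
\item[(ii)] If $a\in\mathbb F_{Q_u}^\times$, the proportion of $y\in\mathbb F_{Q_u}$ such that $y$ and $y+a$ lie in the same coset is at most $1/(2M)$. Indeed, $1+a/y$ must then belong to the subgroup.
\item[(iii)] If $n+k\in J_{ui}$ and $0\le k\le\ell_u$, then $n\in J_u$. Indeed, $x_u(n+k)\ne0$, so $n$ and $n+k$ lie in the same $\ell_{u^-}$-cell.
\end{enumerate}

For a non-negative family $Y=(Y_u)_{u\in\mathcal T}$, define recursively
\[
\NN_u(Y)=Y_u+\Big(\sum_i\NN_{ui}(Y)^\rho\Big)^{1/\rho},\qquad \NN=\NN_\varnothing ,
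\]
the sum being empty when $|u|=D$. The functional $\NN$ is monotone and subadditive, and it dominates the sum of the $Y_u$ along any branch. For a finite measure $\mu$ on $\Z$, put $Y_u(\mu)=2^{|u|}\mu(J_u)$ and $\NN_u(\mu)=\NN_u(Y(\mu))$. Then
\begin{equation}\label{eq:crude}
\mu(\Z)\le\NN(\mu)\le2^{D+1}\mu(\Z).
\end{equation}
We write $\mu^k$ for the translate $\mu(\,\cdot-k)$, and we set $\varphi(y)=\min\{y^\rho,1\}$.

The first lemma deals with translations over a full period.

\begin{lemma}\label{lem:period}
If $M$ is large enough in terms of $D$ and $\rho$, the following holds for all $w\in\mathcal T$, all $\mu$ and all $t>0$ with $t\ge2^{|w|}\mu(\Z)$. If $k$ is uniform in an interval of length $\ell_{w^-}$, then
\[
\E\,\varphi\big(\NN_w(\mu^k)/t\big)\le C\,2^{|w|}\mu(\Z)/t .
\]
\end{lemma}

\begin{proof}
Dropping the conditions on the digits at the proper prefixes of $w$ increases $\NN_w$. It leaves a system of the same kind, with root $w$, depth at most $D$ and period $\ell_{w^-}$, and with weights multiplied by $2^{|w|}$. So we may assume that $w=\varnothing$, $\mu(\Z)=1$ and $t\ge1$.

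Let $\gamma(n)$ be the longest word $u$ with $n\in J_u$. For each word $g$ of length two, put
\[
S_g=\sum_{n:\,n+k\in J_g}\mu(n)2^{|\gamma(n+k)|}.
\]
Since $\NN_g(\mu^k)\le2S_g$, we have $\NN(\mu^k)\le3+2(\sum_gS_g^\rho)^{1/\rho}$. It therefore suffices to prove that
\begin{equation}\label{eq:modular}
t\,\E\sum_g\varphi(S_g/t)\le C .
\end{equation}

Fix $n,n'\in\Z$, and put $\delta=\operatorname{dist}(n-n',P\Z)$, $\gamma=\gamma(n+k)$ and $\gamma'=\gamma(n'+k)$. Call $k$ \emph{exceptional} for $(n,n')$ if $|\gamma|\ge2$ and, with $i$ the first letter of $\gamma$, one of the following holds:
\begin{enumerate}
\item[(A)] $\delta<\ell_i$ and $\gamma'\ne\gamma$;
\item[(B)] $\delta\ge\ell_i$ and $\gamma'$ begins with the same two letters as $\gamma$.
\end{enumerate}
We show that $k$ is exceptional with probability at most $3/M$. By periodicity we may assume that $|n-n'|=\delta$.

The set $\{a\in\Z:\gamma(a)=u\}$ is a union of $\ell_u$-cells. So, given $\gamma=u$, we have $\gamma'\ne\gamma$ with probability at most $\delta/\ell_u$. This is at most $1/M$ unless $\delta>\ell_u/M\ge\ell_{i+1}$, where $\ell_{M+1}:=0$. At most one letter $i$ satisfies $\ell_{i+1}<\delta<\ell_i$, and it occurs as first letter with probability at most $1/(2M)$. Thus (A) has probability at most $3/(2M)$.

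Let $\mathcal C_u$ be the event that $x_u(n+k)$ and $x_u(n'+k)$ are distinct but lie in the same coset. Conditioning on $k\bmod\ell_u$ fixes the difference of these digits and leaves the first one uniform. Hence $\Pb(\mathcal C_u)\le1/(2M)$ by (ii). In case (B), the two points lie in different $\ell_i$-cells modulo $P$. They therefore differ in the digit $x_\varnothing$ or in the digit $x_i$, so that $\mathcal C_\varnothing$ or $\mathcal C_i$ occurs. The event $\mathcal C_i$ depends only on $k\bmod\ell_\varnothing$, so it is independent of $x_\varnothing(n+k)$. Thus (B) has probability at most $1/(2M)+M(2M)^{-2}$, and the bound $3/M$ follows.

Put $m_i(n)=\mu\{n':\operatorname{dist}(n-n',P\Z)<\ell_i\}$. If $n+k\in J_g$, and $i$ is the first letter of $g$, then
\begin{equation}\label{eq:error}
\big|S_g-2^{|\gamma(n+k)|}m_i(n)\big|\le2^D\mu\{n':k\text{ is exceptional for }(n,n')\}.
\end{equation}
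The right-hand side has expectation at most $3\cdot2^D/M$.

The function $\psi(y)=\varphi(y)/y$, with $\psi(0)=0$, is bounded and uniformly continuous on $[0,\infty)$. It satisfies $\sum_{d\in\Z}\psi(2^dy)\le C$ for all $y\ge0$. Moreover,
\[
t\sum_g\varphi(S_g/t)=\sum_n\mu(n)\sum_g\one_{J_g}(n+k)\,2^{|\gamma(n+k)|}\psi(S_g/t).
\]
Replace $S_g$ on the right by $2^{|\gamma(n+k)|}m_i(n)$. By \eqref{eq:error} and Markov's inequality, this changes the expectation by at most $1$ when $M$ is large, uniformly in $\mu$ and $t\ge1$. By (i), $\gamma(n+k)$ has first letter $i$ and length $d$ with probability at most $2^{-d}/M$. After the replacement, the expectation is therefore at most
\[
\sum_n\mu(n)\,\frac1M\sum_{i=1}^M\sum_{d\ge2}\psi\big(2^dm_i(n)/t\big)\le C .
\]
This proves \eqref{eq:modular}.
\end{proof}

We fix $M$ as in Lemma~\ref{lem:period} and pass to arbitrary ranges of translations.

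\begin{lemma}\label{lem:window}
For all $\mu$, all $h\ge1$ and all $t>0$,
\[
\#\{0\le k<h:\NN(\mu^k)>t\}\le Ch\,\NN(\mu)/t .
\]
Moreover, $\NN(\mu^k)\le3\NN(\mu)$ for $0\le k\le\ell$.
\end{lemma}

\begin{proof}
The set $\mathcal U=\{u:\ell_u\ge h\}$ is an initial segment of $\mathcal T$ for the lexicographic order. Let $\mathcal V$ be the set of $\preceq$-minimal words outside $\mathcal U$, and let $\mathcal W$ be the set of their children.

Let $0\le k\le h$, and let $Y'$ agree with $Y(\mu^k)$ on $\mathcal U\cup\mathcal V$ and vanish elsewhere. By (iii), $\sum_iY'_{ui}\le2Y_u(\mu)$ for every $u$. Induction from the leaves then gives $\NN_u(Y')-Y'_u\le2\NN_u(\mu)$. Hence $\NN(Y')\le3\NN(\mu)$, and
\begin{equation}\label{eq:split}
\NN(\mu^k)\le3\NN(\mu)+\Big(\sum_{w\in\mathcal W}\NN_w(\mu^k)^\rho\Big)^{1/\rho}.
\end{equation}
For $h=\ell$ the set $\mathcal W$ is empty, which proves the second assertion.

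For $v\in\mathcal V$, let $a_v$ be the $\mu$-measure of the set of $n$ such that $n+[0,h)$ meets $J_v$. We claim that
\begin{equation}\label{eq:frontier}
\sum_{v\in\mathcal V}2^{|v|}a_v\le4\NN(\mu).
\end{equation}
This is clear if $\mathcal U$ is empty. Otherwise, let $u^*$ be the last word of $\mathcal U$. For $v\in\mathcal V$ we have $v^-\le u^*<v$, so $v^-\preceq u^*$. Thus the parents of the words of $\mathcal V$ lie on a single branch. If $u\in\mathcal U$, then $n+[0,h)$ meets at most two of the sets $J_{ui}$, and by (iii) it meets none of them unless $n\in J_u$. The children of $u$ therefore contribute at most $4Y_u(\mu)$ to the sum, and \eqref{eq:frontier} follows.

Fix $v\in\mathcal V$. Since $\ell_v<h$, we can partition $[0,h)$ into at most $2h/\ell_v$ intervals $I$ of length at most $\ell_v$. For a child $w$ of $v$, let $\mu_{w,I}$ be the restriction of $\mu$ to the set of $n$ such that $n+I$ meets $J_w$. Then $\NN_w(\mu^k)=\NN_w(\mu_{w,I}^k)$ for $k\in I$. Also $\sum_w\mu_{w,I}(\Z)\le2a_v$, because $n+I$ meets at most two $\ell_v$-cells.

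Let $t\ge8\NN(\mu)$. By \eqref{eq:frontier}, we have $t\ge2^{|w|}\mu_{w,I}(\Z)$, so Lemma~\ref{lem:period} gives
\[
\sum_{k\in I}\ \sum_{w:\,w^-=v}\varphi\big(\NN_w(\mu^k)/t\big)\le C\ell_v2^{|v|}a_v/t .
\]
Summing over $I$ and $v$, we obtain
\[
\sum_{k=0}^{h-1}\sum_{w\in\mathcal W}\varphi\big(\NN_w(\mu^k)/t\big)\le Ch\,\NN(\mu)/t .
\]
By \eqref{eq:split}, the inner sum is at least $1$ whenever $\NN(\mu^k)>2t$. This proves the first assertion at heights at least $16\NN(\mu)$. At smaller heights it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Carry out the construction for each $D\ge2$, with $\ell=\ell^{(D)}$ and resulting period $P_D$. We take $\ell^{(2)}=1$ and $\ell^{(D+1)}=2^{D+1}P_D$. Let $X_D$ be the space of scalar sequences $c$ indexed by $[0,P_D)$, with
\[
\|c\|=\NN(|c|^s)^{1/s},
\]
where $|c|^s$ is viewed as a measure. This norm is built from the coordinates by iterated weighted $\ell^s$-sums and $\ell^r$-sums. By Minkowski's inequality, it is a lattice norm which is $s$-convex and $r$-concave with constants one. The same holds for
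\[
X=\Big(\bigoplus_{D\ge2}X_D\Big)_{\ell^s}.
\]
Let $T_De_n=e_{n+1}$ for $n<P_D-1$, let $T_De_{P_D-1}=0$, and put $T=\bigoplus_DT_D$. We have $\|T_D^kc\|^s\le\NN(\mu^k)$ with $\mu=|c|^s$. In particular $\|T\|^s\le3$ by Lemma~\ref{lem:window}.

Given $h\ge1$, choose $D_0$ with $\ell^{(D_0)}\le h<\ell^{(D_0+1)}$. Let $c\in X_D$.
\begin{itemize}
\item If $D>D_0$, then $\|T_D^kc\|^s\le3\|c\|^s$ for all $k<h$, by Lemma~\ref{lem:window}.
\item If $D<D_0$, then $h\ge2^{D+1}P_D$. Since $T_D^{P_D}=0$, the bound \eqref{eq:crude} gives $h^{-1}\sum_{k<h}\|T_D^kc\|^s\le\|c\|^s$.
\item If $D=D_0$, we integrate the weak type estimate of Lemma~\ref{lem:window}. Since $s>1$, this gives $h^{-1}\sum_{k<h}\|T_D^kc\|\le C\|c\|$.
\end{itemize}
Sum the first two bounds over $D\ne D_0$, apply H\"older's inequality, and add the third. This shows that $T$ is ACB.

On the other hand, $e_0\in X_D$ has norm one, because $x_\varnothing(0)=0$. By (i),
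\[
\frac1{P_D}\sum_{n=0}^{P_D-1}\|T_D^ne_0\|^s
=\sum_{u\in\mathcal T}2^{|u|}\,\frac{|J_u\cap[0,P_D)|}{P_D}\ge\frac{D+1}2 .
\]
Since $D$ is arbitrary, $T$ is not $s$-ACB.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:UMD} and~\ref{thm:example} decide the endpoint for UMD spaces and for general spaces of type $s$. They leave two quantitative points open.

First, the proof of Theorem~\ref{thm:UMD} is by contradiction and gives no explicit constants. For positive operators on $L^p$, a polynomial bound for $C_{p,\mathrm{ac}}$ in terms of $\Cac$ is known \cite[Theorem~2.1]{AAC}.

\begin{q}
On a fixed UMD space of type $s$, is $C_{s,\mathrm{ac}}$ bounded by a polynomial in $\Cac$?
\end{q}

Second, Theorem~\ref{thm:example} shows that the logarithm in \eqref{eq:log} cannot in general be replaced by a constant. Our lower bound grows much more slowly than $\log N$, however, and we have not determined the true rate.

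\begin{q}
What is the optimal rate of growth in \eqref{eq:log} on general spaces of type $s$?
\end{q}

\end{document}
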